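\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\Op{\operatorname{Op}}
\def\Sin{\Sigma_{\rm in}}
\def\Sout{\Sigma_{\rm out}}
\def\tin{t^{\rm in}}
\def\tout{t^{\rm out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Long-Time Gaussian Wave Packet Dynamics]{Localization, Explosion, and Spurious Tunneling in Symplectic Gaussian Wave Packet Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior, as $\hbar\to0$, of symplectic Gaussian wave packet dynamics along quasi-periodic classical motion in any dimension. On the time scale $\hbar^{-1/4}$ the width of the Gaussian obeys an explicit Hamiltonian system with a quartic potential. The width of the exact solution obeys the same system without the potential. When the two terms of this Hamiltonian are definite, their signs decide what happens next. Either the width stays $O(\hbar^{1/4})$ for all polynomial times, and forever in one dimension, or it explodes to macroscopic size at a time of order $\hbar^{-1/4}$, while the exact solution is still microscopic. In one dimension the variational model and its truncation by Ohsawa and Leok have opposite fates on every nondegenerate periodic orbit. We apply this to semiclassical tunneling. In a cubic well the dynamics is completely integrable and does not tunnel for small $\hbar$. A small quartic term of the appropriate sign lets the Gaussian cross the barrier in polynomial time, while the exact solution remains in the well.
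\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Gaussian wave packet methods replace the semiclassical Schr\"odinger equation by ordinary differential equations for the center and width of a single Gaussian. In the method of Heller~\cite{He}, the center follows a classical trajectory and the width follows the linearized flow. The variational method of Coalson and Karplus~\cite{CK} feeds the width back into the motion of the center, and its equations are Hamiltonian~\cite{FL,Lu}. Ohsawa and Leok~\cite{OL} described the symplectic geometry of this system and truncated its Hamiltonian at first order in $\hbar$, obtaining a second symplectic model. They found numerically that the center can leave a well that traps the classical particle, and called this semiclassical tunneling. Related observations appear in~\cite{PP,MV}, and chaotic behavior was reported in~\cite{PS}.

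On a fixed time interval the symplectic models are known to improve on Heller's. All three approximate the wave function with error $O(\hbar^{1/2})$~\cite{Ha,Lu,Oh21}. The error in position and momentum drops from $O(\hbar)$ to $O(\hbar^{3/2})$ for the truncated model~\cite{Oh21}, and the variational model gives expectation values with error $O(\hbar^2)$~\cite{BDHL}. See~\cite{LL} for a survey and~\cite{BV} for a recent comparison.

The usual reason to prefer a symplectic model, however, is its behavior over long times. Its numerical integrators nearly conserve energy for long times~\cite{ML}, but we know of no theorem on the long-time semiclassical behavior of the models themselves in an anharmonic well. How long do they follow the Schr\"odinger equation? What do they do afterwards? Is their tunneling related to quantum tunneling, which is exponentially small in $1/\hbar$~\cite{GHJ}?

\subsection{Main Results and Outline}
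We answer these questions for wave packets that start on a Diophantine invariant torus of the classical flow. This covers KAM tori in any dimension and every periodic orbit in one dimension.

Section~\ref{sec:setting} introduces the models and shows that the exact solution spreads like $\sqrt\hbar\,t$ until almost $t=\hbar^{-1/2}$, as Heller's Gaussian does. Section~\ref{sec:nf} gives a normal form for the symplectic models. It contains a quartic potential $W$ for the width, which has no counterpart in quantum mechanics.

The main results are in Section~\ref{sec:long}. Theorem~\ref{thm:slow} shows that $W$ acts on the time scale $\hbar^{-1/4}$, which is generically the exact time of validity of the width. Theorem~\ref{thm:main} gives the subsequent alternative between localization and explosion. In the second case the symplectic model makes an error of order one at a time when Heller's method is still accurate. In one dimension (Section~\ref{sec:1d}) the alternative is decided by the sign of
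\[
T'(E)\oint V''''(q)\,p^4\,dt,
\]
where $T(E)$ is the period, and localization lasts for all time.

Two examples follow. Section~\ref{sec:periodic} shows that in a periodic potential without continuous translation symmetry, the variational Gaussian explodes on every rotational KAM torus. Section~\ref{sec:tunnel} treats the tunneling example of~\cite{OL} and its quartic perturbations. We do not treat chaotic orbits, and when the normal form is indefinite we obtain only Theorem~\ref{thm:slow}.

\section{Gaussian Wave Packets on an Invariant Torus}\label{sec:setting}
This section writes the models in a form in which $\hbar$ enters only through the initial condition, and then describes the exact solution.

\subsection{Two Symplectic Models}
Let $h(z)=\frac12|p|^2+V(q)$ with $z=(q,p)\in\R^{2d}$, where $V$ is smooth and all its derivatives grow at most polynomially. A Gaussian wave packet is a normalized multiple of
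\[
\exp\Big\{\frac i\hbar\Big[\frac12(x-q)^T\mathcal C(x-q)+p\cdot(x-q)\Big]\Big\},\qquad \mathcal C=\mathcal C^T,\quad \Im\mathcal C>0.
\]
The \emph{variational model} is
\[
\dot q=p,\qquad \dot p=-\langle\nabla V\rangle,\qquad \dot{\mathcal C}=-\mathcal C^2-\langle\nabla^2V\rangle,
\]
where the brackets denote expectation values in the Gaussian. The \emph{truncated model} of~\cite{OL} replaces $\langle\nabla^2V\rangle$ by $\nabla^2V(q)$, and $\langle\nabla V\rangle$ by the $q$-gradient of $V+\frac\hbar4\tr((\Im\mathcal C)^{-1}\nabla^2V)$.

Following~\cite{Ha,Oh15}, write $\mathcal C=PQ^{-1}$ with $\dot Q=P$, and set
\[
Y=\begin{bmatrix}Z\\ \Pi\end{bmatrix}=\sqrt{\hbar/2}\;S,\qquad S=\begin{bmatrix}\Re Q&\Im Q\\ \Re P&\Im P\end{bmatrix}\in Sp(2d,\R).
\]
The Wigner function of the Gaussian is the law of $z+Y\xi$, where $\xi$ is a standard normal vector in $\R^{2d}$. We call the Frobenius norm $|Y|$ the \emph{width}. Gaussian integration by parts shows that the variational and truncated models are Hamilton's equations, for the form $\Omega=dq\wedge dp+dZ\wedge d\Pi$, of
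\[
H_1=\E\,h(z+Y\xi)\qquad\text{and}\qquad H_0=h(z)+\tfrac12|\Pi|^2+\tfrac12\tr\big(Z^T\nabla^2V(q)Z\big),
\]
respectively. We treat them together by setting $H_\nu=(1-\nu)H_0+\nu H_1$ for $\nu\in[0,1]$. This function is defined for all matrices $Y$, is independent of $\hbar$, and is invariant under right multiplication of $Y$ by $O(2d)$.

\subsection{Regular Tori}
Let $\omega\in\R^d$ be Diophantine, i.e., $|\omega\cdot k|\ge c|k|^{-n}$ for some $c,n>0$ and all $k\in\mathbb Z^d\setminus\{0\}$. Put $\partial_\omega=\omega\cdot\partial_\theta$ on $\T^d=(\R/2\pi\mathbb Z)^d$. Integrals over $\T^d$ use the normalized measure. A \emph{regular torus} $\mathcal T$ is the image of a smooth embedding $\theta\mapsto(K(\theta),\partial_\omega K(\theta))$ with
\begin{equation}\label{eq:K}
\partial_\omega^2K+\nabla V(K)=0.
\end{equation}
We also allow $V$ to be periodic with respect to a lattice $\Lambda$, with $K$ taking values in $\R^d/\Lambda$.

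The pull-back of $dq\wedge dp$ to $\T^d$ is exact and invariant under a minimal translation flow, so it vanishes. By Weinstein's neighborhood theorem~\cite{MS}, the embedding extends to a symplectic chart $\varphi(\theta,I)$, and then
\begin{equation}\label{eq:chart}
h\circ\varphi=E+\omega\cdot I+\tfrac12I\cdot A(\theta)I+O(|I|^3).
\end{equation}
The matrix $A=\int A(\theta)\,d\theta$ is the \emph{torsion} of $\mathcal T$.

Throughout, the initial condition is
\begin{equation}\label{eq:ic}
z(0)=z_0=\varphi(\theta_0,0),\qquad Y(0)=\sqrt{\hbar/2}\;S_0,
\end{equation}
with $\theta_0$ and $S_0\in Sp(2d,\R)$ fixed. We write
\[
z_{\rm cl}(t)=\varphi(\theta_0+\omega t,0),\qquad D(t)=\partial_\theta\varphi(\theta_0+\omega t,0),\qquad \varpi_0=2^{-1/2}\,dI(z_0)S_0.
\]
Both $D(t)$ and the $d\times2d$ matrix $\varpi_0$ have rank $d$. To leading order, $\hbar\varpi_0\varpi_0^T$ is the initial covariance of the actions.

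\subsection{The Exact Solution}
Linearizing the flow of \eqref{eq:chart} shows that Heller's Gaussian has $Y(t)=\sqrt\hbar\,t\,D(t)A\varpi_0+O(\sqrt\hbar)$. The exact solution spreads in the same way.

\begin{proposition}\label{prop:exact}
Let $\psi(t)$ solve the Schr\"odinger equation, for any self-adjoint realization of $\hat H=-\frac{\hbar^2}2\Delta+V$, with the Gaussian initial state \eqref{eq:ic}. Let $\gamma>0$, and let $f\in C_b^\infty(\R^{2d})$ vanish at $0$ together with its gradient. Then, uniformly for $\hbar^{-\gamma}\le t\le\hbar^{-1/2+\gamma}$,
\[
\big\langle\psi(t),\Op\big(f(\,\cdot-z_{\rm cl}(t))\big)\psi(t)\big\rangle=\hbar t^2\Big(\tfrac12\tr\big(\nabla^2f(0)\,DA\varpi_0(DA\varpi_0)^T\big)+o(1)\Big).
\]
\end{proposition}

Here $\Op$ is the Weyl quantization. This is an Egorov theorem of the type in~\cite{BR}; the proof is in Appendix~\ref{app:exact}.

\section{Normal Form}\label{sec:nf}
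We now extend the chart $\varphi$ to the width variables. The new coordinates are two $d\times2d$ matrices $\tau$ and $\varpi$, which measure the spread in the angles and in the actions. Their columns are $\tau_j$ and $\varpi_j$.

Give $\tau$ weight one, and $I$ and $\varpi$ weight two. We write $O_k$ for a smooth function whose Taylor series in $(I,\tau,\varpi)$ has only terms of weight at least $k$. Such a function is $O(r^k)$, where
\[
r=|\tau|+|\varpi|^{1/2}+|I|^{1/2}.
\]
For the form $\Omega_0=d\theta\wedge dI+d\tau\wedge d\varpi$ we have $\{O_j,O_k\}\subset O_{j+k-3}$.

Let $K_j$ and $K_{jk}$ denote the first and second derivatives of $K$ in the directions $\tau_j,\tau_k$. Define the second variation of the action,
\[
\mathfrak q(\eta)=\int\big(|\partial_\omega\eta|^2-\eta\cdot\nabla^2V(K)\eta\big)\,d\theta,
\]
and the homogeneous quartic polynomial
\begin{equation}\label{eq:W}
W(\tau)=-\frac14\sum_{j,k}\mathfrak q(K_{jk})-\frac{1-\nu}8\sum_{j,k}\int V^{(4)}(K)[K_j,K_j,K_k,K_k]\,d\theta.
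\end{equation}

\begin{theorem}[Normal form]\label{thm:nf}
For every $N\ge5$ there is an $O(2d)$-equivariant symplectic diffeomorphism $\Psi:(\theta,I,\tau,\varpi)\mapsto(z,Y)$, from a neighborhood of $\{r=0\}$ onto a neighborhood of $\mathcal T\times\{0\}$, such that
\[
H_\nu\circ\Psi=E+\omega\cdot I+F(I,\tau,\varpi)+O_N.
\]
Here $F=F_4+O_5$ is a polynomial and
\[
F_4=\tfrac12I\cdot AI+\tfrac12\tr(\varpi^TA\varpi)+W(\tau).
\]
Moreover,
\begin{equation}\label{eq:Psi}
z=\varphi(\theta,0)+O_2,\qquad Y=\partial_\theta\varphi(\theta,0)\,\tau+O_2,\qquad dI(z)Y=\varpi+O_3.
\end{equation}
With $\eps=\hbar^{1/4}$, the initial condition \eqref{eq:ic} has coordinates
\begin{equation}\label{eq:icnf}
\theta=\theta_0+O(\eps^2),\quad I=O(\eps^4),\quad \tau=O(\eps^2),\quad \varpi=\eps^2\varpi_0+O(\eps^3).
\end{equation}
\end{theorem}

\begin{remark}
A classical ensemble that spreads along $\mathcal T$ bends with the torus, and a Gaussian cannot bend. The first term of $W$ is the resulting change in the action. The proof makes this precise by regarding the Gaussian as a constrained ensemble of trajectories, a viewpoint also taken in~\cite{Has}.
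\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
\emph{Step 1: Extending the chart.} In this proof $\xi$ is uniform on the sphere $|\xi|^2=2d+2$ with probability $d/(d+1)$, and zero otherwise. It is bounded and has the standard Gaussian moments up to order five. Therefore
\begin{equation}\label{eq:Hexp}
H_\nu=\E\,h(z+Y\xi)-\frac{1-\nu}8\sum_{j,k}V^{(4)}(q)[Z_j,Z_j,Z_k,Z_k]+O(|Y|^6).
\end{equation}
Let $w=(\theta,I)$, and let $y$ be the $2d\times2d$ matrix with blocks $\tau$ and $\varpi$. Put
\[
X=\varphi(w+y\xi),\qquad z=\E X,\qquad Y=\E X\xi^T,\qquad \eta=(\eta_q,\eta_p)=X-z-Y\xi.
\]
Then $\eta=O(|y|^2)$ is orthogonal to all affine functions of $\xi$. The map $\Psi_0(w,y)=(z,Y)$ is equivariant, and
\begin{equation}\label{eq:Psi0}
z=\varphi(w)+O(|y|^2),\qquad Y=D\varphi(w)\,y+O(|y|^3),
\end{equation}
so it is a diffeomorphism near $y=0$.

Since $\varphi$ is symplectic, $\E[dX_q\wedge dX_p]=\Omega_0$. By orthogonality the left side also equals $\Psi_0^*\Omega+\E[d\eta_q\wedge d\eta_p]$. Hence
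\[
\Psi_0^*\Omega=\Omega_0+d\beta,\qquad \beta=\E[\eta_p\cdot d\eta_q]=O(|y|^3)\,dy+O(|y|^4)\,dw.
\]
We apply Moser's argument~\cite{MS}. Define $v_s$ by $i_{v_s}(\Omega_0+s\,d\beta)=-\beta$, and let $\Theta$ be its flow from $s=0$ to $s=1$. Then $\Psi_1=\Psi_0\circ\Theta$ is symplectic and equivariant. The map $\Theta$ moves $y$ by $O(|y|^3)$, moves $\theta$ by $O(|y|^4)$, and moves $I$ by $\beta(\partial_\theta)+O(|y|^6)$. In particular $\Psi_1$ also satisfies \eqref{eq:Psi0}.

\emph{Step 2: The terms of weight four.} By orthogonality, $\E[\nabla h(X)\cdot\eta]=O(|y|^4)$. Since $z+Y\xi=X-\eta$, this gives $H_\nu\circ\Psi_0=\E\,h(X)+O(|y|^4)$. Inserting \eqref{eq:chart} and composing with $\Theta$, we obtain
\[
H_\nu\circ\Psi_1=E+\omega\cdot I+\tfrac12I\cdot A(\theta)I+\tfrac12\tr(\varpi^TA(\theta)\varpi)+\widetilde W(\theta,\tau)+O_5,
\]
where $\widetilde W$ is the quartic part in $\tau$ of $H_\nu\circ\Psi_0+\beta(\partial_\omega)$ at $I=\varpi=0$.

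At $I=\varpi=0$ we have $X=(K,\partial_\omega K)(\theta+\tau\xi)$. Thus $h(X)=E$ and $\eta_p=\partial_\omega\eta_q$, and \eqref{eq:K} gives $\nabla h(X)=(-\partial_\omega^2X_q,\partial_\omega X_q)$. Taylor's formula and orthogonality yield
\[
\E\,h(X-\eta)=E-\E\big[|\partial_\omega\eta_q|^2-\eta_q\cdot\partial_\omega^2\eta_q\big]+\tfrac12\E\big[|\partial_\omega\eta_q|^2+\eta_q\cdot\nabla^2V(K)\eta_q\big]+O(|\tau|^5).
\]
Add $\beta(\partial_\omega)=\E|\partial_\omega\eta_q|^2$ and integrate over $\theta$. The result is $E-\frac12\E\,\mathfrak q(\eta_q)+O(|\tau|^5)$. Now
\[
\eta_q=\tfrac12\sum_{j,k}K_{jk}(\xi_j\xi_k-\delta_{jk})+O(|\tau|^3),
\]
so $\E\,\mathfrak q(\eta_q)=\frac12\sum\mathfrak q(K_{jk})+O(|\tau|^5)$. Since $Z_j=K_j+O(|\tau|^3)$, formula \eqref{eq:Hexp} gives $\int\widetilde W\,d\theta=W$.

\emph{Step 3: Averaging.} For $k=4,\dots,N-1$ in turn, let $R_k$ be the part of weight $k$ of the current Hamiltonian. As $\omega$ is Diophantine, there is an $O(2d)$-invariant polynomial $\chi_k$ of weight $k$, smooth in $\theta$, with $\partial_\omega\chi_k=R_k-\int R_k\,d\theta$. Composition with its time-one flow replaces $R_k$ by its average. All other changes are in $O_{k+1}$, because $\{O_4,O_k\}\subset O_{k+1}$. These flows move $\theta,I,\tau,\varpi$ by $O_2,O_4,O_2,O_3$, respectively. Together with \eqref{eq:Psi0}, this proves \eqref{eq:Psi} and \eqref{eq:icnf}.
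\end{proof}

\section{Long-Time Dynamics}\label{sec:long}
In the coordinates of Theorem~\ref{thm:nf}, the equations of motion are
\begin{equation}\label{eq:eom}
\dot\tau=A\varpi+O_3,\qquad \dot\varpi=-\nabla W(\tau)+O_4,\qquad \dot I=O_N,\qquad \dot\theta=\omega+AI+O_3,
\end{equation}
and $\dot F=O_{N+1}$. All the results of this section are read off from them.

\subsection{The Time Scale $\hbar^{-1/4}$}
Let $\zeta(s)$, $0\le s<s_*\le\infty$, be the maximal solution of
\begin{equation}\label{eq:slow}
\zeta''=-A\nabla W(\zeta),\qquad \zeta(0)=0,\qquad \zeta'(0)=A\varpi_0.
\end{equation}

\begin{theorem}[Slow dynamics of the width]\label{thm:slow}
For every $s_1<s_*$, uniformly for $0\le t\le s_1\hbar^{-1/4}$,
\[
z(t)=z_{\rm cl}(t)+O(\hbar^{1/2}),\qquad Y(t)=\hbar^{1/4}D(t)\,\zeta(\hbar^{1/4}t)+O(\hbar^{1/2}).
\]
If $A$ is invertible and $W(A\varpi_0)\ne0$, then $\zeta(s)\zeta(s)^T\ne s^2A\varpi_0(A\varpi_0)^T$ for all small $s>0$.
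\end{theorem}

\begin{remark}
By Proposition~\ref{prop:exact}, the exact covariance corresponds to $\zeta=sA\varpi_0$, which solves \eqref{eq:slow} with $W=0$. So the covariance of the Gaussian is asymptotically correct for $\hbar^{-\gamma}\le t\ll\hbar^{-1/4}$. Under the stated condition it is wrong at leading order at times of order $\hbar^{-1/4}$.
\end{remark}

\begin{proof}
Put $\tau=\eps\hat\tau$, $\varpi=\eps^2\hat\varpi$ and $s=\eps t$. As long as $s$, $\hat\tau$ and $\hat\varpi$ are bounded, \eqref{eq:eom} and \eqref{eq:icnf} give $I=O(\eps^4)$ and $\theta=\theta_0+\omega t+O(\eps^2)$, and
\[
\hat\tau'=A\hat\varpi+O(\eps),\qquad \hat\varpi'=-\nabla W(\hat\tau)+O(\eps),\qquad (\hat\tau,\hat\varpi)(0)=(0,\varpi_0)+O(\eps).
\]
Gronwall's lemma gives $\hat\tau=\zeta+O(\eps)$ on $[0,s_1]$, and \eqref{eq:Psi} gives the first claim. For the second, $\zeta=sA\varpi_0-\frac{s^5}{20}A\nabla W(A\varpi_0)+O(s^9)$. By Euler's identity,
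\[
\tr(\zeta^TA^{-1}\zeta)=s^2\tr(\varpi_0^TA\varpi_0)-\tfrac25s^6W(A\varpi_0)+O(s^{10}).\qedhere
\]
\end{proof}

\subsection{Localization and Explosion}
We call $W$ \emph{definite} if $W(\tau)\ne0$ for all $\tau\ne0$.

\begin{theorem}\label{thm:main}
Suppose that $A$ and $W$ are definite.
\begin{enumerate}
\item[(i)] \emph{(Localization)} If they have the same sign, then for every $M$ there is $C$ such that, for small $\hbar$ and all $|t|\le\hbar^{-M}$,
\begin{equation}\label{eq:loc}
|Y(t)|\le C\hbar^{1/4},\qquad \operatorname{dist}(z(t),\mathcal T)\le C\hbar^{1/2}.
\end{equation}
\item[(ii)] \emph{(Explosion)} If they have opposite signs, then $s_*<\infty$. For every sufficiently small $\varrho>0$, independent of $\hbar$, the width first reaches $\varrho$ at time $(s_*+o(1))\hbar^{-1/4}$.
\end{enumerate}
\end{theorem}

\begin{remark}
At the time of explosion the exact solution, like Heller's Gaussian, has width $O(\hbar^{1/4})$. The symplectic model is then wrong by an amount of order one for bounded observables.
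\end{remark}

\begin{proof}
(i) Near $r=0$ we have $|F|\asymp r^4$, and initially $r\asymp\eps$. As long as $r=O(\eps)$ we have $F(t)=F(0)+O(\eps^{N+1}|t|)$. Hence $r\asymp\eps$ for $|t|\le\eps^{4-N}$. Take $N\ge4M+4$ and use \eqref{eq:Psi}.

(ii) Let $G=\pm\tr(\tau^T\varpi)$, with the sign of $A$. Then $|G|\le Cr^3$, and by \eqref{eq:eom} and Euler's identity,
\begin{equation}\label{eq:virial}
\dot G=\pm\big(\tr(\varpi^TA\varpi)-4W(\tau)\big)+O_5\ge c\,(|\varpi|^2+|\tau|^4)-Cr^5.
\end{equation}
Along the solution $(\tau,\varpi)=(\zeta,A^{-1}\zeta')$ of \eqref{eq:slow}, the same inequality holds without the error term. Call the corresponding function $G_\infty(s)$. It is positive for $s>0$ and satisfies $G_\infty'\ge cG_\infty^{4/3}$, so $s_*<\infty$. Moreover $G_\infty\to\infty$ as $s\to s_*$. Otherwise $|\zeta'|^2+|\zeta|^4$ would be integrable up to $s_*$, hence so would $\zeta''$, and the solution could be continued.

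For small $r_0$ consider the region
\[
\mathcal K=\{|I|^{3/2}\le G,\ r\le r_0\}.
\]
In $\mathcal K$ we have $r\asymp|\tau|+|\varpi|^{1/2}$, so \eqref{eq:virial} gives
\begin{equation}\label{eq:G}
\dot G\ge cr^4\ge c'G^{4/3}.
\end{equation}
The derivative of $|I|^{3/2}$ is $O(r^{N+1})$, which is smaller than $\dot G$. Thus a solution can leave $\mathcal K$ only through $r=r_0$, and it does so within time $3/(c'G^{1/3})$.

Fix $0<s_1<s_*$. By the proof of Theorem~\ref{thm:slow}, at time $s_1/\eps$ the solution lies in $\mathcal K$ with $G=\eps^3(G_\infty(s_1)+o(1))$. Its exit time $t_*(\hbar)$ therefore satisfies
\[
s_1\le\eps t_*\le s_1+CG_\infty(s_1)^{-1/3}+o(1).
\]
Letting $s_1\to s_*$ gives $\eps t_*\to s_*$. By equivariance, $\Psi$ maps $\{\tau=\varpi=0\}$ onto $\{Y=0\}$, so $|Y(t_*)|\ge cr_0^2$. Since $|Y|=O(\eps)$ up to time $s_1/\eps$, the claim holds for $\varrho\le cr_0^2$.
\end{proof}

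\section{The One-Dimensional Case}\label{sec:1d}
For $d=1$ the signs are determined by one explicit number, and invariant curves make localization permanent. Let $\mathcal T$ be a periodic orbit of energy $E$ and period $T=T(E)=2\pi/\omega$. Set
\begin{equation}\label{eq:kappa}
\kappa=(3\nu-1)\,T'(E)\oint V''''(q)\,p^4\,dt.
\end{equation}

\begin{theorem}\label{thm:1d}
If $\kappa<0$, then for small $\hbar$ the bounds \eqref{eq:loc} hold for all $t\in\R$. If $\kappa>0$, then the Gaussian explodes as in Theorem~\ref{thm:main}(ii), with
\[
s_*=\frac{\Gamma(1/4)^2}{4\sqrt\pi}\Big(\frac{\kappa\,T'(E)^2\,\omega^2|\varpi_0|^2}{12\,T^4}\Big)^{-1/4}.
\]
\end{theorem}

\begin{remark}
The factor $3\nu-1$ equals $2$ for the variational model and $-1$ for the truncated one. On every orbit with $T'\oint V''''p^4\,dt\ne0$, one of the two models is therefore localized forever and the other explodes. The intermediate model $\nu=1/3$ has $W=0$. By Theorem~\ref{thm:slow}, it gives the correct width on the whole time scale $\hbar^{-1/4}$.
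\end{remark}

\begin{proof}
We take action--angle variables as the chart, so that $A=-\omega^2T'/T$. Differentiating \eqref{eq:K} twice and integrating by parts gives
\[
\mathfrak q(K'')=\int V'''(K)K'^2K''\,d\theta=-\tfrac13\int V''''(K)K'^4\,d\theta.
\]
Hence $W=w_0|\tau|^4$ with $w_0=\frac{3\nu-1}{24}\int V''''(K)K'^4\,d\theta$. Since $K'=p/\omega$, we find $Aw_0=-\kappa/(24\omega^2T^2)$.

If $\kappa>0$, Theorem~\ref{thm:main}(ii) applies. The solution of \eqref{eq:slow} is radial, and
\[
s_*=\int_0^\infty\big(A^2|\varpi_0|^2+2|Aw_0|x^4\big)^{-1/2}dx,
\]
which has the stated value.

Let $\kappa<0$, and use the scaled variables $\hat\tau,\hat\varpi\in\R^2$. The energy is $E+O(\eps^4)$, so on the energy surface we can solve for $I=O(\eps^4)$ and use $\theta$ as time. Put $F_*=\frac12A|\hat\varpi|^2+w_0|\hat\tau|^4$. On bounded sets, the return map $\theta\to\theta+2\pi$ is the time-$\eps T$ flow of $F_*$ up to $O(\eps^2)$ in every $C^k$ norm.

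The return map is symplectic and commutes with $SO(2)$. By equivariance, the conserved momentum map satisfies $\tau\wedge\varpi=Z\wedge\Pi=\hbar/2$, that is, $\hat\tau\wedge\hat\varpi=\eps/2$. The return map thus induces an area-preserving map on the plane
\[
\{\hat\tau\wedge\hat\varpi=\eps/2\}/SO(2).
\]
The sublevel sets of $J=|F_*|$ in this plane are discs, and our solution starts at $J=J_0+o(1)$ with $J_0=\frac12|A||\varpi_0|^2$.

Away from the origin, $SO(2)$ acts freely and $\hat\tau\wedge\hat\varpi$ has no critical points. So the reduced annuli $2J_0\le J\le3J_0$ depend smoothly on $\eps$, including at $\eps=0$. At $\eps=0$ the reduced flow of $F_*$ is that of the one-dimensional quartic oscillator modulo a sign, whose frequency is a nonzero multiple of $J^{1/4}$. With an angle variable $\vartheta$ for $F_*$, the map on the annulus is therefore
\[
(\vartheta,J)\mapsto\big(\vartheta+\eps c_0J^{1/4}+O(\eps^2),\ J+O(\eps^2)\big),\qquad c_0\ne0,
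\]
with errors bounded in every $C^k$ norm.

Since the map preserves area on a disc containing the annulus, every simple closed curve winding around the annulus meets its image. Moser's small twist theorem~\cite{Mo62} states that a map of this form with this intersection property has, for small $\eps$, an invariant circle winding around the annulus. The disc bounded by this circle is invariant. So $r=O(\eps)$ for all time, and \eqref{eq:loc} follows from \eqref{eq:Psi}.
\end{proof}

\section{Example 1: Coupled Oscillators and Periodic Potentials}\label{sec:periodic}
Both cases of Theorem~\ref{thm:main} occur robustly in every dimension. For a separable potential, $A$ is diagonal and $W$ is the sum of the one-dimensional expressions, one for each row of $\tau$. Consider a sum of oscillators $\frac12\omega_i^2x_i^2+b_ix_i^4$ with $b_i>0$. Their periods decrease with the energy, so $A>0$. Also $W>0$ for $\nu=1$ and $W<0$ for $\nu=0$. Definiteness is an open condition on $V$ and $K$. On the KAM tori of a weakly coupled system, the variational Gaussian is thus localized and the truncated one explodes.

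For periodic potentials no smallness assumption is needed. Call a regular torus \emph{rotational} if $K:\T^d\to\R^d/\Lambda$ is a diffeomorphism.

\begin{proposition}
Let $V$ be periodic and not invariant under translation along any line. Then the variational Gaussian explodes on every rotational regular torus.
\end{proposition}

\begin{proof}
Write $K'=\partial_\theta K$. In the chart $\varphi=(K,\partial_\omega K+K'^{-T}I)$ we have $A(\theta)=(K'^TK')^{-1}$, so $A>0$. The matrix $K'^T\partial_\omega K'$ is symmetric because $\mathcal T$ is Lagrangian, and $\partial_\omega^2K'=-\nabla^2V(K)K'$. Integration by parts then gives Jacobi's identity
\[
\mathfrak q(K'u)=\int|K'\partial_\omega u|^2\,d\theta,
\]
so $W\le0$.

Suppose that $W(\tau)=0$ and $\tau_j\ne0$. Then $K_{jj}=K'u$ with $u$ constant. Write $K=L\theta+(\text{periodic})$, where $L$ is invertible. Integration over $\theta$ gives $Lu=0$, so $K_{jj}=0$. Therefore $K_j$ is the constant vector $n=L\tau_j\ne0$. Differentiating \eqref{eq:K} gives $\nabla^2V\,n=0$ everywhere. By periodicity $n\cdot\nabla V=0$, which is excluded. So $W$ is negative definite.
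\end{proof}

\section{Example 2: Tunneling out of a Well}\label{sec:tunnel}
Let $d=1$ and
\[
V(x)=\tfrac12x^2+cx^3+bx^4,\qquad \mu=(3\nu-1)b,
\]
with $c>0$ fixed and $|b|$ small. The well at $x=0$ is bounded on the left by a barrier with top at $x_{\rm top}$, near $-1/(3c)$, and height $V_{\rm top}$. The example of~\cite{PP,OL} is $b=0$, $c=1/10$.

\subsection{Two Coupled Particles}
Let $\rho=|Z|$ be the standard deviation of the position. Put $x_\pm=q\pm\rho$ and $h_\pm=h(x_\pm,\dot x_\pm)$; the same two points are used for a moment closure in~\cite{BBC}. Since $Z\wedge\Pi=\hbar/2$,
\begin{equation}\label{eq:two}
H_\nu=\frac{h_++h_-}2+\mu\rho^4+\frac{\hbar^2}{8\rho^2},\qquad \ddot x_\pm=-V'(x_\pm)\mp\Big(4\mu\rho^3-\frac{\hbar^2}{4\rho^3}\Big).
\end{equation}
The energy difference $e=(h_--h_+)/2$ satisfies
\begin{equation}\label{eq:e}
\dot e=p\,\Big(4\mu\rho^3-\frac{\hbar^2}{4\rho^3}\Big).
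\end{equation}

\begin{theorem}\label{thm:tunnel}
Let the Gaussian start on the periodic orbit in the well with energy $E<V_{\rm top}$.
\begin{enumerate}
\item[(i)] If $b=0$, the system \eqref{eq:two} is completely integrable. For small $\hbar$ we have $q(t)-\rho(t)>x_{\rm top}$ for all $t\in\R$.
\item[(ii)] For every $R>0$ there is $b_0>0$ such that the following holds when $0<|b|\le b_0$ and $V_{\rm top}-E$ is sufficiently small, depending on $b$. If $\mu<0$, then for small $\hbar$ the Gaussian satisfies \eqref{eq:loc} for all $t\in\R$. If $\mu>0$, then there are $\hbar_j\to0$ and times $t_j=(s_*+o(1))\hbar_j^{-1/4}$ such that
\[
q(t_j)<x_{\rm top}-R.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition~\ref{prop:exact}, at time $t_j$ the exact solution is in the well with probability $1-O(\hbar_j^{1/2})$. The crossing in (ii) is thus an artifact of the model. For $\mu>0$ the width explodes for all small $\hbar$, but we prove that the center crosses only along a sequence. The escape computed in~\cite{OL} has $\hbar=1$ and a total energy above the barrier, so it is consistent with (i).
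\end{remark}

\begin{remark}
For $b=0$, the Hamiltonian \eqref{eq:two} is a known integrable case of the generalized H\'enon--Heiles system~\cite{Fo,VMC}.
\end{remark}

\begin{proof}[Proof of (i)]
Here $e=-(p\dot\rho+\rho V'(q)+c\rho^3)$ and $\dot p=-V'(q)-3c\rho^2$. Together with \eqref{eq:e}, these show that
\[
e^2+\frac{\hbar^2}4\Big(\frac{p^2}{\rho^2}+4cq\Big)
\]
is conserved. Its initial value is $O(\hbar)$, so $e^2=O(\hbar)$ as long as $q\ge x_{\rm top}$. Since $h_++h_-\le2H_\nu=2E+O(\hbar)$, we get $h_\pm\le E+O(\sqrt\hbar)<V_{\rm top}$. Neither particle can reach $x_{\rm top}$.
\end{proof}

\subsection{The Return Map near the Separatrix}
Shift the origin so that $x_{\rm top}=V_{\rm top}=0$, and write $E=-\delta$. By Moser's normal form~\cite{Mo56}, there are analytic coordinates $(u,v)$ near the saddle point, uniform in $b$, in which
\[
h=-g(uv),\qquad \dot u=g'(uv)\,u,\qquad \dot v=-g'(uv)\,v,\qquad g'(0)=\lambda>0.
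\]
We choose them so that $u,v>0$ in the well. For small $\sigma>0$, the functions
\[
\tout=\frac{\log(u/\sigma)}{g'(uv)},\qquad \tin=-\frac{\log(v/\sigma)}{g'(uv)}
\]
increase at unit rate along the classical flow. Their difference is a function of the energy:
\begin{equation}\label{eq:Tloc}
\tin-\tout=T_\sigma(h),\qquad T_\sigma'(h)=\frac{1+o(1)}{\lambda|h|}\quad\text{as }h\uparrow0.
\end{equation}
The period differs from $T_\sigma$ by a smooth function, so $T'(E)>0$ for small $\delta$. As $V''''=24b$, the sign of $\kappa$ is that of $\mu$. Theorem~\ref{thm:1d} settles the case $\mu<0$, and from now on $\mu>0$.

Consider \eqref{eq:two} with $\hbar=0$, where $\rho$ may have either sign, at energy $-\delta$. For a function $f$ of one particle, write $[f]=(f_+-f_-)/2$. Let $\Sout$ and $\Sin$ be the sections on which the center $(q,p)$ has $u=\sigma$, $|v|<\sigma$ and $v=\sigma$, $|u|<\sigma$, respectively. On $\Sout$ define the lag $\ell=[\tout]$. Let $a=\int p^4\,dt$, taken along the homoclinic loop from $\Sout$ to $\Sin$. Let $\mathcal S\subset\Sout$ be the set where
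\[
0<\ell\le\delta^{1/5},\qquad -a\mu\ell^3\le e\le4\lambda\delta\ell+a\mu\ell^3.
\]

\begin{lemma}\label{lem:turn}
Fix $\sigma$ small. Given $R$, let $|b|$ be small and then let $\delta$ be small. An orbit that starts in $\mathcal S$ with lag $\ell$ crosses $\Sin$ transversally, with $e=e_1\ge2a\mu\ell^3$. Furthermore:
\begin{enumerate}
\item[(a)] If $e_1\le\delta^{5/4}$, it returns transversally to $\mathcal S$ with a lag $\ell'$ satisfying
\[
\frac{e_1}{2\lambda\delta}\le\ell'-\ell\le\frac{2e_1}{\lambda\delta}.
\]
\item[(b)] If $\ell\ge\delta^{1/4}/(2\lambda)$, it goes on to reach $q<-R$.
\end{enumerate}
\end{lemma}

This is a quantitative form of the separatrix map~\cite{Ch}. The proof is in Appendix~\ref{app:turn}.

\begin{proof}[Proof of Theorem~\ref{thm:tunnel}(ii) for $\mu>0$]
Use the region $\mathcal K$ and the exit time $t_*(\hbar)$ from the proof of Theorem~\ref{thm:main}. Take $r_0$ so small that $|e|<\delta^{5/4}$ for $r\le r_0$.

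Along a subsequence of any sequence $\hbar\to0$, the solutions shifted by $t_*(\hbar)$ converge to a solution that lies in $\mathcal K$ for $t\le0$ and has $r(0)=r_0$. Call it a \emph{limit orbit}. It has energy $-\delta$ and $Z\wedge\Pi=0$. Its matrix $Y$ is therefore a column $(\rho,\dot\rho)^T$ times a constant unit row, and it solves \eqref{eq:two} with $\hbar=0$. We treat $\tau$ and $\varpi$ as scalars accordingly.

\emph{Limit orbits pass through $\mathcal S$.} By \eqref{eq:G}, $\int_{-\infty}^tr^4\,dt'\le G(t)/c$ for $t\le0$, so $r\to0$ as $t\to-\infty$. Hence there are arbitrarily negative times at which $r$ is at its maximum over the whole past. At such a time, integration of $\dot F=O_{N+1}$ and $\dot I=O_N$ gives
\[
|F|\le Cr^{N-3}G\le Cr^N,\qquad |I|\le Cr^{N-1}.
\]
Thus $F_4=O(r^5)$, which forces $|\varpi|\asymp\tau^2$. Also $\tau\varpi=-G<0$, since $A<0$. These relations persist until the next crossing of $\Sout$. There \eqref{eq:Psi} gives $\ell=\tau/\omega+O(r^2)$ and $e=-\omega\varpi+O(r^3)$. After changing the sign of $\rho$ if necessary, $\ell>0$ and $0<e=O(\ell^2)$. For small $r$ this is a point of $\mathcal S$.

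By Lemma~\ref{lem:turn}(a), the lag then grows by at least $a\mu\ell^3/(\lambda\delta)$ per turn. After finitely many turns, the orbit crosses $\Sin$ with $e\ge\delta^{5/4}$. If equality holds at this crossing, then $\ell'\ge\delta^{1/4}/(2\lambda)$. In that case $e>\delta^{5/4}$ at the next crossing, and the orbit reaches $q<-R$ by Lemma~\ref{lem:turn}(b).

\emph{Choice of $\hbar$.} For $\hbar>0$, let $n(\hbar)$ be the index of the first crossing of $\Sin$ at which $|e|\ge\delta^{5/4}$. Convergence to limit orbits shows that, for small $\hbar$, this crossing exists and occurs at time $t_*(\hbar)+O(1)$. It also shows that all crossings up to it are transversal. In particular $n(\hbar)\to\infty$ as $\hbar\to0$.

If $|e|>\delta^{5/4}$ held at this crossing for all small $\hbar$, then $n(\hbar)$ would be locally constant, which is impossible. So equality holds along a sequence $\hbar_j\to0$. A limit orbit of this sequence crosses $\Sin$ with $e=\delta^{5/4}$, and hence reaches $q<-R$. By continuous dependence, the solutions for a subsequence of the $\hbar_j$ do the same at times $t_*(\hbar_j)+O(1)$.
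\end{proof}

\section{Conclusion}
Along regular motion, the feedback of the width that makes Gaussian wave packet dynamics symplectic also creates a quartic potential for the width. This potential limits the validity of the models to times $o(\hbar^{-1/4})$, whereas the exact solution stays localized until almost $\hbar^{-1/2}$. In the definite cases it either suppresses spreading or turns it into an explosion. In the well of Section~\ref{sec:tunnel}, this mechanism decides whether the Gaussian crosses the barrier, and the crossing is unrelated to quantum tunneling. The behavior for indefinite $A$ or $W$ remains open, as does the proportion of values of $\hbar$ for which the center crosses.

\appendix
\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}
Restricting Theorem~\ref{thm:nf} to $Y=0$ gives symplectic coordinates near $\mathcal T$ in which $h=h_N(I)+O(|I|^{N/2})$, with $h_N=E+\omega\cdot I+\frac12I\cdot AI+O(|I|^3)$. Let $\Phi^s$ be the flow of $h_N$.

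Fix $t$ in the stated range. Let $\chi$ be a smooth real function of $tI$ that vanishes near $0$ and equals $1$ for $|tI|\ge1$, extended by $1$ outside the chart. Put
\[
f_t=f(\,\cdot-z_{\rm cl}(t)),\qquad b_s=\big((1-\chi^2)f_t\big)\circ\Phi^{t-s},\qquad 0\le s\le t.
\]
Then $|\partial^\alpha b_s|\le C_\alpha t^{|\alpha|}$. The symbol $\partial_sb_s+\{b_s,h\}$ satisfies the same bounds with an extra factor $t^{2-N/2}$.

Since $\hbar t^2\le\hbar^{2\gamma}$, the Weyl calculus and the Calder\'on--Vaillancourt theorem apply~\cite[Chapter~4]{Zw}. For $N$ large they give $\frac d{ds}\langle\psi(s),\Op(b_s)\psi(s)\rangle=O(\hbar^2t^3)$. Therefore
\begin{equation}\label{eq:egorov}
\big\langle\psi(t),\Op((1-\chi^2)f_t)\psi(t)\big\rangle=\E\,b_0(z_0+Y(0)\xi)+O(\hbar^2t^4),
\end{equation}
with $\xi$ standard normal. At $z_0+Y(0)\xi$ we have $\chi=0$ outside an event of probability $O(\hbar^\infty)$.

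The first-order terms cancel in the symmetric product, so
\[
\Op(\chi^2f_t)=\Op(\chi)\Op(f_t)\Op(\chi)+O(\hbar^2t^4).
\]
Applying this identity and \eqref{eq:egorov} with $f=1$ gives $\|\Op(\chi)\psi(t)\|^2=O(\hbar^2t^4)$. Hence the factor $1-\chi^2$ may be dropped from the left side of \eqref{eq:egorov}. Finally, where $\chi=0$,
\[
\Phi^t(z_0+Y(0)\xi)=z_{\rm cl}(t)+\sqrt\hbar\,t\,D(t)A\varpi_0\xi+O\big((\sqrt\hbar+\hbar t^2)(1+|\xi|^2)\big).
\]
Taylor expansion of $f$ completes the proof, since $\hbar^2t^4=o(\hbar t^2)$.

\section{Proof of Lemma~\ref{lem:turn}}\label{app:turn}
The constants in $\lesssim$ and $\asymp$ are independent of $\sigma$, $b$ and $\delta$, while $o(1)$ refers to $\delta\to0$ with $\sigma$ and $b$ fixed. Note that $a\asymp1$. By \eqref{eq:two}, the coupling adds $\mp4\mu\rho^3\,\partial_pf$ to the time derivative of $f_\pm$. Near the saddle, $|\rho|\lesssim|[u]|+|[v]|$.

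\subsection*{From $\Sout$ to $\Sin$}
This takes a bounded time, during which the center stays within $o(1)$ of the homoclinic loop. Since $e=o(\ell)$, we have $\rho=\ell p+o(\ell)$. By \eqref{eq:e}, $e_1=e+4\mu(a+o(1))\ell^3$, so
\begin{equation}\label{eq:kick}
2a\mu\ell^3\le e_1\le4\lambda\delta\ell+6a\mu\ell^3,\qquad e_1|\log\delta|=o(\ell).
\end{equation}
Continue $\tout$ along the loop by the classical flow. Near $\Sin$ it differs from $\tin$ by a smooth function of $h$. Hence, on $\Sin$,
\[
[\tin]=\ell+O(|e|+\mu\ell^3)=\ell+O(e_1),\qquad h_\pm=-\delta\mp e_1+o(e_1).
\]
The second relation follows from \eqref{eq:two}, because $\mu\rho^4=O(\ell e_1)$.

\subsection*{Proof of (a)}
We split the passage at the time when $u_+=v_+$.

Before that time, assume that $\ell/2\le[\tin]\le2\ell$ and $|h_\pm+\delta\pm e_1|\le e_1/2$. Then $v_\pm\asymp v:=\sigma\exp(-\lambda\tin_+)$ and $u_\pm\asymp\delta/v\lesssim v$. Using \eqref{eq:kick}, we get
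\[
|\rho|\lesssim v\ell+e_1/v.
\]
Moreover $|\partial_ph|\lesssim v$ and $|\partial_p\tin|\lesssim1/v$, so $v$ decreases exponentially from about $\sigma$ to a value $\asymp\sqrt\delta$. The total changes in $h_\pm$ and in $[\tin]$ are bounded, respectively, by constant multiples of
\[
\mu\int|\rho|^3v\,dt\lesssim\mu\sigma^4\ell^3+\frac{e_1^3}\delta\lesssim\sigma^4e_1,\qquad \mu\int\frac{|\rho|^3}v\,dt\lesssim\mu\ell^3+\frac{e_1^3}{\delta^2}\lesssim e_1.
\]
For small $\sigma$ this improves both assumptions, and gives $|h_\pm+\delta\pm e_1|\le e_1/10$. By \eqref{eq:Tloc}, the value $\ell_m$ of $[\tout]$ at the splitting time satisfies
\[
0.8\,\frac{e_1}{\lambda\delta}\le\ell_m-\ell\le1.2\,\frac{e_1}{\lambda\delta}.
\]
In particular $e_1\lesssim\delta\ell_m$ and $\ell_m\lesssim\delta^{1/4}$.

After that time, put $u=\sigma\exp(\lambda\tout_+)$, so that $u^2\gtrsim\delta$. Assume that $\ell_m/2\le[\tout]\le2\ell_m$, and that $h_\pm$ have changed by at most $\ell_m^3u^4$ since the splitting time. Then $u_\pm\asymp u$ and $|[u]|\lesssim u\ell_m$. Writing $v_\pm=(uv)_\pm/u_\pm$, we also get $|v_\pm|\lesssim u$ and
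\[
|[v]|\lesssim(e_1+\delta\ell_m+\ell_m^3u^4)/u\lesssim u\ell_m.
\]
Thus $|\rho|\lesssim u\ell_m$, while $|\partial_ph|\lesssim u$ and $|\partial_p\tout|\lesssim1/u$. The changes in $h_\pm$ are therefore $\lesssim\mu\ell_m^3u^4$. The change in $[\tout]$ is $\lesssim\mu\ell_m^3=o(e_1/\delta)$. For small $\mu$ this improves both assumptions.

The orbit thus reaches $\Sout$ transversally, with $\ell'$ as claimed and $\ell'\le\delta^{1/5}$. For small $\sigma$, its energy difference satisfies
\[
-a\mu\ell'^3\le e\le2e_1+a\mu\ell'^3\le4\lambda\delta\ell'+a\mu\ell'^3,
\]
so it lies in $\mathcal S$.

\subsection*{Proof of (b)}
Now $\delta=o(e_1)$ by \eqref{eq:kick}. On $\Sin$ we therefore have
\[
u_\pm=\pm\frac{e_1}{\lambda\sigma}(1+o(1)),\qquad v_\pm=\sigma(1+o(1)),\qquad |[v]|\lesssim\sigma\ell.
\]
Measure $t$ from this crossing and put $U=\frac{e_1}{\lambda\sigma}\exp(\lambda t)$. While $U\le\sigma$, assume that
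\[
|u_\pm\mp U|\le U/2,\qquad |v_\pm|\le2\sigma\exp(-\lambda t)+U^3,\qquad |[v]|\le C_1\sigma\ell\exp(-\lambda t)+U^3,
\]
where $C_1$ is a large constant. Then
\[
|\rho|\lesssim\sigma\ell\exp(-\lambda t)+U,\qquad \int_0^t|g'(u_\pm v_\pm)-\lambda|\,dt'\lesssim e_1t+U^4,
\]
and $e_1t=o(\ell)$.

By Duhamel's formula, the coupling changes $u_\pm/U$ by $\lesssim\mu\sigma^4\ell^3/e_1+\mu\sigma^2\lesssim\sigma^2$. It changes $v_\pm$ by $\lesssim\mu\sigma^3\ell^3\exp(-\lambda t)+\mu U^3$. The variation of the rates changes $u_\pm/U$ by $\lesssim\sigma^4+o(1)$, and changes $v_\pm$ by $o(\ell)\exp(-\lambda t)+o(U^3)$. For small $\sigma$ and $\mu$, all three assumptions are improved. When $U=\sigma$, we conclude that
\[
|u_\pm\mp\sigma|\le\sigma/2,\qquad |v_\pm|\lesssim\mu+o(1).
\]

For $b=0$ and $v_\pm=0$, the particles are uncoupled and lie on opposite branches of the unstable manifold of the saddle. Then $x_+$ stays on the homoclinic loop while $x_-\to-\infty$, so $q<-R$ after a bounded time. By compactness and continuous dependence, the same holds when $|b|$ and then $\delta$ are small.\qed

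\begin{thebibliography}{99}
\bibitem{BV} D. Barbiero and J. J. L. Van\'\i\v cek, On the single-Hessian Gaussian wavepacket dynamics, arXiv:2605.07440.
\bibitem{BBC} B. Bayta\c s, M. Bojowald, and S. Crowe, Effective potentials from semiclassical truncations, Phys. Rev. A 99 (2019), 042114.
\bibitem{BR} A. Bouzouina and D. Robert, Uniform semiclassical estimates for the propagation of quantum observables, Duke Math. J. 111 (2002), 223--252.
\bibitem{BDHL} S. Burkhard, B. D\"orich, M. Hochbruck, and C. Lasser, Variational Gaussian approximation for the magnetic Schr\"odinger equation, J. Phys. A 57 (2024), 295202.
\bibitem{Ch} B. V. Chirikov, A universal instability of many-dimensional oscillator systems, Phys. Rep. 52 (1979), 263--379.
\bibitem{CK} R. D. Coalson and M. Karplus, Multidimensional variational Gaussian wave packet dynamics with application to photodissociation spectroscopy, J. Chem. Phys. 93 (1990), 3919--3930.
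\bibitem{FL} E. Faou and C. Lubich, A Poisson integrator for Gaussian wavepacket dynamics, Comput. Vis. Sci. 9 (2006), 45--55.
\bibitem{Fo} A. P. Fordy, The H\'enon--Heiles system revisited, Physica D 52 (1991), 204--210.
\bibitem{GHJ} V. Gradinaru, G. A. Hagedorn, and A. Joye, Exponentially accurate semiclassical tunneling wave functions in one dimension, arXiv:1003.3280.
\bibitem{Ha} G. A. Hagedorn, Semiclassical quantum mechanics I, Comm. Math. Phys. 71 (1980), 77--93.
\bibitem{Has} T. Hasegawa, Variational Gaussian wave-packet dynamics from constrained classical trajectory bundles, arXiv:2607.07734.
\bibitem{He} E. J. Heller, Time-dependent approach to semiclassical dynamics, J. Chem. Phys. 62 (1975), 1544--1555.
\bibitem{LL} C. Lasser and C. Lubich, Computing quantum dynamics in the semiclassical regime, Acta Numer. 29 (2020), 229--401.
\bibitem{Lu} C. Lubich, \emph{From Quantum to Classical Molecular Dynamics: Reduced Models and Numerical Analysis}, EMS, 2008.
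\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to Symplectic Topology}, 3rd ed., Oxford Univ. Press, 2017.
\bibitem{ML} S. Merk and C. Lasser, Structure-preserving integration for magnetic Gaussian wave packet dynamics, arXiv:2603.25596.
\bibitem{MV} R. Moghaddasi Fereidani and J. J. L. Van\'\i\v cek, High-order geometric integrators for the variational Gaussian approximation, J. Chem. Phys. 159 (2023), 094114.
\bibitem{Mo56} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, Comm. Pure Appl. Math. 9 (1956), 673--692.
\bibitem{Mo62} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.
\bibitem{Oh15} T. Ohsawa, The Siegel upper half space is a Marsden--Weinstein quotient: symplectic reduction and Gaussian wave packets, Lett. Math. Phys. 105 (2015), 1301--1320.
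\bibitem{Oh21} T. Ohsawa, Approximation of semiclassical expectation values by symplectic Gaussian wave packet dynamics, Lett. Math. Phys. 111 (2021), 121.
\bibitem{OL} T. Ohsawa and M. Leok, Symplectic semiclassical wave packet dynamics, J. Phys. A 46 (2013), 405201.
\bibitem{PS} A. K. Pattanayak and W. C. Schieve, Gaussian wave-packet dynamics: semiquantal and semiclassical phase-space formalism, Phys. Rev. E 50 (1994), 3601--3615.
\bibitem{PP} O. V. Prezhdo and Y. V. Pereverzev, Quantized Hamilton dynamics, J. Chem. Phys. 113 (2000), 6557--6565.
\bibitem{VMC} C. Verhoeven, M. Musette, and R. Conte, Integration of a generalized H\'enon--Heiles Hamiltonian, J. Math. Phys. 43 (2002), 1906--1915.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
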